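\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{$\rhd$ Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{clproof}
 {\par\noindent\emph{Proof of the claim.}}
 {\hfill$\vartriangleleft$\par\medskip}

\newcommand{\Mm}{\mathscr M}
\newcommand{\M}{\mathbf M}
\newcommand{\Gaif}{\mathsf{Gaif}}
\newcommand{\TGaif}{\mathsf{Gaif}_\prec}
\newcommand{\TInc}{\mathrm{Inc}_\prec}
\newcommand{\Minor}{\mathrm{Minor}_\prec}
\newcommand{\Quot}{\mathrm{Quot}}

\title[Monadic dependence of tree-ordered structures]
{A short proof of the characterization of monadically dependent
tree-ordered weakly sparse structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
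A tree-ordered weakly sparse structure consists of a tree-order and of
relations whose Gaifman graph excludes a fixed biclique. Buffi\`ere, Lin,
Ne\v set\v ril, Ossona de Mendez and Siebertz characterized the monadically
dependent classes of such structures in terms of Gaifman graphs, incidence
graphs, fundamental graphs and tree-ordered minors. Their proof goes through
a classification of unavoidable induced substructures. We give a short proof
of the whole theorem that needs no classification. In the difficult
direction, Gaifman locality produces a set that no bounded number of cuts in
the tree can scatter. The minimax theorem and random sampling then turn this
set into a shallow clique minor of a tree-ordered minor.
\end{abstract}

\maketitle

\section{Introduction}

Sparsity in graph theory and tameness in model theory often draw the same
dividing line. A monotone class of graphs is monadically dependent exactly
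when it is nowhere dense~\cite{AA}, and by a theorem of Dvo\v r\'ak~\cite{Dv}
the same holds for every weakly sparse class. The situation changes when a
tree-order is added. A formula can then jump along arbitrarily long paths of
the tree, so that a whole subtree behaves like a single vertex.

Buffi\`ere, Lin, Ne\v set\v ril, Ossona de Mendez and Siebertz~\cite{BLNOS}
showed that this is the only new phenomenon. They study \emph{tree-ordered
weakly sparse} (TOWS) structures through four constructions: the tree-ordered
Gaifman graph $\TGaif$, the tree-ordered incidence graph $\TInc$, the
generalized fundamental graphs $\Lambda$, and the tree-ordered minors
$\Minor$. The definitions are recalled in Section~\ref{sec:constr}. Their
main result is the following.

\begin{theorem}[\cite{BLNOS}]\label{thm:main}
Let $\sigma$ be a finite relational signature and let $\Mm$ be a TOWS class
of $\sigma$-structures. The following conditions are equivalent:
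\begin{enumerate}
\item $\Mm$ is monadically dependent;
\item $\TGaif(\Mm)$ is monadically dependent;
\item $\TInc(\Mm)$ is monadically dependent;
\item $\Lambda(\Mm)$ is monadically dependent;
\item $\Minor(\Mm)$ is monadically dependent;
\item $\Minor(\Mm)^\sigma$ is nowhere dense.
\end{enumerate}
\end{theorem}

The theorem yields a logical characterization of minor exclusion, on which
M\"ahlmann et al.~\cite{MOS} have since built. The only proof we know of is
the original one, and most of it is spent on $(6)\Rightarrow(1)$. It starts
from the transformer theorem of Dreier, M\"ahlmann and
Toru\'nczyk~\cite{DMT}. Ramsey arguments and a long case analysis refine
transformers into twisters, clean twisters and twists, which are then
contracted to racks and groundings. The treatment of condition~(4) relies on
the same analysis.

We prove $(6)\Rightarrow(1)$ directly, in every arity, in three steps.
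\begin{itemize}
\item If $\Mm$ is not monadically dependent, some formula shatters a huge
set. By locality, after any bounded number of elements is removed, most pairs
of this set are still joined by a path made of few tree paths.
\item A weighted tree can be cut into light pieces at few vertices. By the
minimax theorem, the joining paths can therefore be chosen at random so that
every element is rarely used.
\item Cutting the tree once more and contracting the pieces makes these paths
short. A random sample of them forms a shallow clique minor.
\end{itemize}
Condition~(4) is handled separately by a parity argument. We use no result of
\cite{BLNOS} or \cite{DMT}, and all the results that we import are stated in
Section~\ref{sec:prelim}. The longer analysis of \cite{BLNOS} also gives a
second theorem, listing the unavoidable induced substructures, which we
neither need nor reprove.

Several ideas come from earlier work. The first step adapts the proof
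in~\cite{DMT} that flip-breakability implies monadic dependence. The sets it
produces are obstructions to local separators of the kind studied in
\cite{NO16,BBE}. The second step is an instance of the duality between
concurrent flows and cuts (see~\cite{LR}). Sampling a $2$-subdivision from a
flow in order to obtain a minor is due to Korhonen and Lokshtanov~\cite{KL}.
From \cite{BLNOS} we keep the starification proof of $(2)\Rightarrow(6)$, the
idea of transducing the constructions from an incidence structure, and the
use of copies to split a hyperedge into pairs.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:constr}
defines the constructions and restates condition~(6) in terms of quotient
graphs. Section~\ref{sec:quot} contains the three steps above, and
Section~\ref{sec:fund} deals with fundamental graphs. Theorem~\ref{thm:main}
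is assembled in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model theory}
Signatures are finite and relational, and structures are finite. The universe
of $\M$ is $M$, and its $\sigma$-reduct is $\M^\sigma$. In the \emph{Gaifman
graph} $\Gaif(\M)$, two distinct elements are adjacent if some tuple of some
relation contains both. Operations on structures extend to classes in the
obvious way.

A formula $\varphi(\bar x;\bar y)$ \emph{shatters} a set $U$ of tuples of
$\M$ if every subset of $U$ has the form
$\{\bar u\in U:\M\models\varphi(\bar u;\bar w)\}$ for some $\bar w$. A class
is \emph{monadically dependent} if no first-order formula shatters
arbitrarily large sets in expansions of its members by unary predicates. A
\emph{transduction} takes a fixed number of copies of a structure (linking
the copies of each element), marks arbitrary subsets by a fixed number of
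unary predicates, and defines a new universe and new relations by fixed
first-order formulas.

\begin{fact}[Baldwin and Shelah~\cite{BS}]\label{fact:BS}
If a class is not monadically dependent, then this is witnessed by a formula
$\varphi(x;y)$ with two single variables. Transductions preserve monadic
dependence.
\end{fact}

\begin{fact}[Gaifman~\cite{Ga}]\label{fact:Gaifman}
For every $q$ there is $r$ such that for every signature $\tau$ there is $c$
with the following property. For every $\tau$-formula $\psi(x,y)$ of
quantifier rank at most $q$ and every $\tau$-structure $\mathbf N$, there is
a coloring $\lambda\colon N\to[c]$ such that, for $u,w$ at distance more than
$r$ in $\Gaif(\mathbf N)$, the truth of $\psi(u,w)$ depends only on
$(\lambda(u),\lambda(w))$.
\end{fact}

This is a usual form of the locality theorem (see also~\cite{BDG}). One takes
$r=2\cdot7^q+1$ and colors each element by its type, of sufficiently high
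rank, in its ball of radius $7^q$. It matters below that $r$ does not depend
on $\tau$.

\subsection{Graph theory}
The clique $K_n$ is a \emph{depth-$r$ minor} of a graph $H$ if $H$ has $n$
disjoint connected subgraphs of radius at most $r$, the \emph{branch sets},
every two of which are joined by an edge. Other depth-$r$ minors are defined
likewise. A class of graphs is \emph{nowhere dense} if for every $r$ some
clique is a depth-$r$ minor of none of its members. It is \emph{weakly
sparse} if some $K_{t,t}$ is a subgraph of none of its members. Both terms
apply to classes of structures through their Gaifman graphs. The
\emph{$r$-subdivision} of a graph replaces each edge by a path with $r$
internal vertices, called a \emph{thread}. The original vertices are called
\emph{principal}.

\begin{fact}[see \cite{NO12}]\label{fact:nd}
The depth-$1$ minors of the members of a nowhere dense class form a nowhere
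dense class. If a class is not nowhere dense, then for some $r\ge0$ the
$r$-subdivision of every clique is a subgraph of one of its members.
\end{fact}

\begin{fact}[Dvo\v r\'ak~\cite{Dv}; see \cite{NOPRS}]\label{fact:Dv}
A weakly sparse and monadically dependent class of graphs is nowhere dense.
\end{fact}

As in \cite{BLNOS}, Fact~\ref{fact:Dv} serves to prove $(2)\Rightarrow(6)$.
We use it nowhere else.

We also need two textbook results. By the K\H ov\'ari--S\'os--Tur\'an
theorem, for fixed $p$, an $n$-vertex graph without a $K_{p,p}$ subgraph has
$o(n^2)$ edges. Von Neumann's minimax theorem says the following about a
finite real matrix. If for every probability distribution on the columns some
row has average at most $\delta$, then for some probability distribution on
the rows every column has average at most $\delta$.

\subsection{Tree-orders}
A \emph{tree-order} is a strict partial order $\prec$ with a least element,
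the \emph{root}, in which the elements smaller than any given element form a
chain. Its cover graph is a rooted tree, whose edges we call \emph{covers}.
A \emph{subtree} is a non-empty connected set of vertices of this tree. The
next lemma is folklore.

\begin{lemma}\label{lem:cut}
Let $T$ be a rooted tree with non-negative vertex weights of total at most
$1$, and let $s\ge1$. There is a set $S$ of at most $s$ vertices such that
every component of $T-S$ has weight at most $1/s$.
\end{lemma}

\begin{proof}
Start with $S=\emptyset$ and visit the vertices, children before parents. At
a vertex $z$, let $C_z$ consist of $z$ and of the descendants of $z$ that can
be reached from $z$ avoiding the current $S$. Add $z$ to $S$ if $C_z$ has
weight more than $1/s$. The sets $C_z$ with $z\in S$ are disjoint, so
$|S|\le s$. Every component of $T-S$ equals $C_z$ for some $z\notin S$.
\end{proof}

\section{Constructions on tree-ordered structures}\label{sec:constr}

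Let $\sigma$ be a signature of maximum arity $k$. A \emph{tree-ordered
$\sigma$-structure} is a $(\sigma\cup\{\prec\})$-structure $\M$ in which
$\prec$ is a tree-order. A class $\Mm$ of such structures is \emph{TOWS} if
$\Mm^\sigma$ is weakly sparse. When $\M$ is clear from the context, $T$
denotes its cover graph and $G$ denotes $\Gaif(\M^\sigma)$. A \emph{tuple of
$\M$} is a pair $(R,\bar v)$ with $R\in\sigma$ and $\bar v\in R(\M)$. Its
\emph{support} is the set of entries of $\bar v$.

\subsection{Gaifman, incidence and fundamental graphs}
The \emph{tree-ordered Gaifman graph} $\TGaif(\M)$ is $G$ equipped with
$\prec$. The \emph{tree-ordered incidence graph} $\TInc(\M)$ has as vertices
the elements and the tuples of $\M$. Each tuple is adjacent to the elements
of its support, and $\prec$ is extended by making each tuple a child of the
root.

A \emph{hyperedge} of $\M$ is the support of a tuple. We regard sets of
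covers as vectors over $\mathbb F_2$, so that their sum is their symmetric
difference. Let $T[a,b]$ be the set of covers on the path of $T$ from $a$
to $b$.

\begin{definition}
A \emph{generalized fundamental graph} of $\M$ is a bipartite structure with
binary relations $E_1,\dots,E_{k-1}$ between the covers and the hyperedges,
in which the $k-1$ neighborhoods of each hyperedge $A$ span the same space as
the vectors $T[a,b]$ with $a,b\in A$. The set of all of them is
$\Lambda(\M)$.
\end{definition}

In \cite{BLNOS} the covers are also listed among the hyperedges. Whether a
hyperedge equal to a cover gets a vertex of its own is immaterial, since such
a vertex is pendant at that cover and a transduction can add or remove it.

\subsection{Tree-ordered minors and quotients}
The set $\Minor(\M)$ of \emph{tree-ordered minors} consists of the structures
obtained from $\M$ by repeatedly identifying an element with its parent,
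deleting a tuple, or deleting a non-root element. The last operation is
redundant: one can delete the tuples containing the element and then identify
it with its parent.

For a set $K\subseteq M$ containing the root, let $f_K(x)$ be the greatest
$y\in K$ with $y\preceq x$. For a set $Z$ of tuples, let $\M[K,Z]$ have
universe $K$, the order induced by $\prec$, and the tuples $(R,f_K(\bar v))$
for $(R,\bar v)\in Z$. Each $\M[K,Z]$ is a tree-ordered minor of $\M$.
Conversely, identifying an element of $\M[K,Z]$ with its parent amounts to
removing it from $K$, and deleting a tuple amounts to removing its preimages
from $Z$. So the tree-ordered minors of $\M$ are exactly the structures
$\M[K,Z]$.

\begin{definition}
A \emph{quotient} of $\M$ is a graph whose vertices are the parts of a
partition of $T$ into subtrees, two distinct parts being adjacent when an
edge of $G$ joins them. We write $\Quot(\Mm)$ for the class of all quotients
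of members of $\Mm$.
\end{definition}

The partitions of $T$ into subtrees are exactly the partitions into the
fibers of some $f_K$. The Gaifman graph of $\M[K,Z]^\sigma$ is a subgraph of
the corresponding quotient, with equality if $Z$ contains all tuples. Hence
\begin{equation}\label{eq:quot}\tag{$*$}
\Minor(\Mm)^\sigma\text{ is nowhere dense}\iff
\Quot(\Mm)\text{ is nowhere dense}.
\end{equation}

\subsection{The incidence structure}
Let $\M^*$ be the tree-ordered structure with the universe and the order of
$\TInc(\M)$ and with the following relations. For each $R\in\sigma$, a unary
relation marks the tuples $(R,\bar v)$. For each $i\in[k]$, a binary relation
links every tuple to its $i$th entry, if it has one.

\begin{lemma}\label{lem:hub}
The classes $\TInc(\Mm)$, $\Minor(\Mm)$ and $\Lambda(\Mm)$ are transductions
of $\Mm^*$.
\end{lemma}

\begin{proof}
We have $\TInc(\M)=\TGaif(\M^*)$. Once $K$ and $Z$ are marked in $\M^*$, the
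map $f_K$ is definable, and hence so is $\M[K,Z]$.

For a generalized fundamental graph, represent each cover by its greater end
and each hyperedge $A$ by one marked tuple $(R,\bar v)$ with support $A$. Let
$D(v)$ be the set of non-root elements $y\preceq v$. Then
$T[a,b]=D(a)+D(b)$, so the $E_i$-neighborhood of $A$ equals
$\sum_{j\in I_i}D(v_j)$ for some $I_i\subseteq[k]$. It becomes definable when
the tuple is colored with $(I_1,\dots,I_{k-1})$.
\end{proof}

\begin{lemma}\label{lem:inc}
If $\Quot(\Mm)$ is nowhere dense, then so is $\Quot(\Mm^*)$.
\end{lemma}

\begin{proof}
Let $n\ge k+2$ and let $K_{n+1}$ be a depth-$r$ minor of a quotient $H^*$ of
$\M^*$. Restricting the partition to $M$ gives a quotient $H$ of $\M$. We
show that $K_n$ is a depth-$r$ minor of $H$.

Delete from $H^*$ the part containing the root, and keep $n$ branch sets that
avoid it. Every remaining vertex is a vertex of $H$ or a single tuple, and
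every edge joins vertices of different kinds. A tuple has at most $k$
neighbors, and these are pairwise adjacent in $H$. As $n-1>k$, no branch set
is a single tuple. So each tuple in a branch set can be replaced by one of
its neighbors in the same branch set. This replacement sends adjacent
vertices to equal or adjacent vertices of $H$, and thus gives the required
branch sets.
\end{proof}

\section{Characterization by quotients}\label{sec:quot}

The main result of this section is the difficult direction of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
Let $\Mm$ be a class of tree-ordered $\sigma$-structures. If $\Quot(\Mm)$ is
nowhere dense, then $\Mm$ is monadically dependent.
\end{theorem}

\subsection{From shattered sets to linked sets}
The \emph{cost} of a path in $G\cup T$ is its number of edges outside $T$. An
\emph{$\ell$-route} is a path of cost less than $\ell$. Removing its edges
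outside $T$ splits it into at most $\ell$ paths of $T$, its \emph{segments}.

\begin{definition}
A non-empty set $U\subseteq M$ is \emph{$(\ell,s)$-linked} if, for every
$S\subseteq M$ with $|S|\le s$, all but at most $|U|^2/s$ pairs
$(u,v)\in U^2$ are joined by an $\ell$-route avoiding $S$.
\end{definition}

For $u\ne v$, let $d_S(u,v)$ be the least cost of a path from $u$ to $v$ with
no vertex in $S$, or $\infty$ if there is none. Put $d_S(u,u)=0$. Then $d_S$
satisfies the triangle inequality.

\begin{lemma}\label{lem:local}
For every formula $\varphi(x;y)$ there is $r$ such that for every $s$ there
is $c$ with the following property. For every tree-ordered $\sigma$-structure
$\M$ and every $S\subseteq M$ with $|S|\le s$, there is a coloring
$\lambda\colon M\to[c]$ such that, when $d_S(u,w)>r$, the truth of
$\varphi(u;w)$ depends only on $(\lambda(u),\lambda(w))$.
\end{lemma}

\begin{proof}
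Let $\mathbf N$ be the structure on $M$ with the following relations:
\begin{itemize}
\item $x\prec'y$, meaning that $x\prec y$ and the path of $T$ from $x$ to $y$
avoids $S$;
\item for each $z\in S$, the unary relations $x=z$, $x\preceq z$ and
$z\preceq x$;
\item for each $R\in\sigma$ and each way of fixing a proper, possibly empty,
subset of its arguments to elements of $S$, the resulting relation restricted
to $M\setminus S$.
\end{itemize}
The signature of $\mathbf N$ depends only on $\sigma$ and $|S|$. Elements
adjacent in $\Gaif(\mathbf N)$ are at $d_S$-distance at most $1$, so the
distance in $\Gaif(\mathbf N)$ is at least $d_S$.

The relations of $\M$ have quantifier-free definitions in $\mathbf N$, which
may depend on $\M$ and $S$. Indeed, $x\prec y$ holds if and only if either
$x\prec'y$, or $x\ne y$ and $x\preceq z\preceq y$ for some $z\in S$. To
define $R(\bar x)$, distinguish cases according to which arguments equal
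which elements of $S$. Hence $\varphi$ translates into a formula over
$\mathbf N$ of the same quantifier rank, and Fact~\ref{fact:Gaifman} applies.
\end{proof}

\begin{lemma}\label{lem:linked}
If $\Mm$ is not monadically dependent, then there is $\ell$ such that, for
every $s\ge1$, some member of $\Mm$ has an $(\ell,s)$-linked set.
\end{lemma}

\begin{proof}
Unary predicates change neither $G$ nor $T$. So by Fact~\ref{fact:BS} we may
assume that a formula $\varphi(x;y)$ shatters arbitrarily large sets in
members of $\Mm$. Take $r$ from Lemma~\ref{lem:local} and put $\ell=6r+1$.
Given $s$, take $c$ from that lemma and a shattered set $U$ with
$|U|\ge6cs$. Let $|S|\le s$, and let $\lambda$ be the associated coloring.
Distances below refer to $d_S$.

\begin{claim}\label{cl:pairs}
If $u,u',v,v'\in U$ are distinct, $\lambda(u)=\lambda(u')$ and
$\lambda(v)=\lambda(v')$, then one of $u,u'$ is within distance $2r$ of one
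of $v,v'$.
\end{claim}
\begin{clproof}
Choose $w$ such that $\varphi(x;w)$ holds for $u,v$ and fails for $u',v'$.
Then $w$ is within distance $r$ of one of $u,u'$, and also of one of $v,v'$.
\end{clproof}

A \emph{partner} of $u\in U$ is another element of $U$ of the same color at
distance at most $2r$. By Claim~\ref{cl:pairs}, each color has at most three
elements of $U$ without a partner. So in all but at most $6c|U|\le|U|^2/s$
pairs $(u,v)$, both elements have partners, say $u'$ and $v'$. In particular
$u,v\notin S$. Either $\{u,u'\}$ meets $\{v,v'\}$ or Claim~\ref{cl:pairs}
applies, and in both cases $d_S(u,v)\le6r<\ell$.
\end{proof}

\subsection{From linked sets to shallow minors}

\begin{lemma}\label{lem:minor}
Let $\ell\ge1$, $n\ge2$, $t=3\ell^2n^4$ and $s=2t^2$. If $\M$ has an
$(\ell,s)$-linked set $U$, then $K_n$ is a depth-$2\ell$ minor of a quotient
of $\M$.
\end{lemma}

\begin{proof}
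A \emph{routing} $P$ assigns to each pair $(u,v)\in U^2$ either an
$\ell$-route $P(u,v)$ from $u$ to $v$ or the empty set, the latter for at
most $|U|^2/s$ pairs. There are finitely many routings. In what follows,
$(u,v)$ is uniformly distributed in $U^2$.

\begin{claim}\label{cl:flow}
There is a random routing $P$, independent of $(u,v)$, such that
$\Pr[z\in P(u,v)]\le\ell/s$ for every $z\in M$.
\end{claim}
\begin{clproof}
Consider the matrix with a row for each routing $P$, a column for each
$z\in M$, and entries $\Pr[z\in P(u,v)]$. Let $\mu$ be a probability
distribution on $M$. By Lemma~\ref{lem:cut}, there is a set of at most $s$
vertices whose removal from $T$ leaves components of $\mu$-weight at most
$1/s$. As $U$ is linked, some routing $P$ avoids this set. Each of its routes
has at most $\ell$ segments, each inside one component, and so has weight at
most $\ell/s$. The $\mu$-average of row $P$ is the expected weight of
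$P(u,v)$, hence at most $\ell/s$. The minimax theorem gives the claim.
\end{clproof}

Fix such a random routing. Apply Lemma~\ref{lem:cut} with parameter $t$ to
the weights
\[
\nu(z)=\frac1\ell\Pr[z\text{ is the first vertex of a segment of }P(u,v)],
\]
whose total is at most $1$, and let $S$ be the resulting set. Let $H$ be the
quotient whose parts are the components of $T-S$ and the singletons of $S$.
Let $W=W(P,u,v)$ be the set of parts met by $P(u,v)$ if $P(u,v)$ avoids $S$,
and let $W=\emptyset$ otherwise.

\begin{claim}\label{cl:proj}
If $W$ is non-empty, then it is a connected set of at most $\ell$ vertices of
$H$ that contains the parts of $u$ and $v$. Moreover,
$\Pr[W=\emptyset]\le\ell/t$, and $\Pr[C\in W]\le\ell/t$ for every vertex $C$
of $H$.
\end{claim}
\begin{clproof}
If a route avoids $S$, then each of its segments lies in one component of
$T-S$, and consecutive segments are joined by an edge of $G$. This proves the
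first statement. It also shows that $C\in W$ only if $C$ is a component of
$T-S$ containing the first vertex of a segment, which has probability at most
$\ell\,\nu(C)\le\ell/t$. Finally, by Claim~\ref{cl:flow} and $|S|\le t$, we
have $\Pr[W=\emptyset]\le1/s+t\ell/s\le\ell/t$.
\end{clproof}

We now sample as in \cite{KL}. Let $L$ be the $2$-subdivision of $K_n$, with
principal vertices $1,\dots,n$, and orient its $m=3\binom n2$ edges
arbitrarily. Choose a uniform element $u_a\in U$ for each vertex $a$ of $L$
and a copy $P_e$ of the random routing for each edge $e$, all independently.
For $e=ab$ put $W_e=W(P_e,u_a,u_b)$. Each $W_e$ is distributed as $W$. If $e$
and $f$ have no common end, then $W_e$ and $W_f$ are independent, so by
Claim~\ref{cl:proj} they meet with probability at most $\ell\cdot\ell/t$.
Since
\[
m\,\frac\ell t+\binom m2\frac{\ell^2}t\le\frac{m^2\ell^2}t<1,
\]
we can fix an outcome in which all the $W_e$ are non-empty, and
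$W_e\cap W_f=\emptyset$ whenever $e$ and $f$ have no common end.

For $i\in[n]$, let $B_i$ be the union of the $W_e$ over the edges $e$ at $i$.
The sets $B_i$ are pairwise disjoint, and $H[B_i]$ has radius less than
$\ell$ around the part of $u_i$. For $i<j$, let $f$ be the middle edge of the
thread from $i$ to $j$. Then $W_f$ meets $B_i$ and $B_j$, and it avoids every
other $B_h$ and the sets $W_{f'}$ of all other middle edges $f'$. Take a
shortest path from $B_i$ to $B_j$ in $H[W_f]$ and add its internal vertices
to $B_i$. Doing this simultaneously for all $i<j$ gives $n$ disjoint,
pairwise adjacent branch sets of radius at most $2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that $\Mm$ is not monadically dependent, and take $\ell$ from
Lemma~\ref{lem:linked}. By Lemma~\ref{lem:minor}, every clique is a
depth-$2\ell$ minor of a member of $\Quot(\Mm)$.
\end{proof}

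\subsection{Starification}
For the converse we follow \cite[Section~5.1]{BLNOS}. This is the only place
where weak sparsity is assumed.

\begin{lemma}\label{lem:star}
If $\Mm$ is TOWS and $\TGaif(\Mm)$ is monadically dependent, then
$\Quot(\Mm)$ is nowhere dense.
\end{lemma}

\begin{proof}
For $\M\in\Mm$ and $K\subseteq M$ containing the root, let $G^K$ be $G$
together with the edges $xf_K(x)$ for $x\notin K$. The class of all graphs
$G^K$ is a transduction of $\TGaif(\Mm)$, so it is monadically dependent.

It is also weakly sparse. Indeed, suppose that $G^K$ contains a $K_{2t,4t}$
with sides $A_1\cup A_2$ and $B$, where $|A_1|=|A_2|=t$. At least $2t$
vertices of $B$ lie outside $f_K(A_1\cup A_2)$, and for some $i$ at least $t$
of these are mapped by $f_K$ outside $A_i$. No added edge joins them to
$A_i$, so $G$ contains $K_{t,t}$.

By Fact~\ref{fact:Dv}, the graphs $G^K$ form a nowhere dense class. Every
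quotient is obtained from some $G^K$ by contracting the added stars, so
Fact~\ref{fact:nd} applies.
\end{proof}

\section{Characterization by fundamental graphs}\label{sec:fund}

Let $J$ be a graph and let $Y$ be a tree on the same vertex set. The
\emph{fundamental graph} $\Lambda(J,Y)$ is the bipartite graph on the
disjoint union of $E(J)$ and $E(Y)$ in which $ab\in E(J)$ is adjacent to the
edges on the path of $Y$ from $a$ to $b$.

\begin{lemma}\label{lem:parity}
Let $r\ge0$. Suppose that a class $\mathscr F$ contains, for every $n$, a
graph $\Lambda(J,Y)$ in which $J$ is the $r$-subdivision of $K_{2n}$. Then
$\mathscr F$ is not monadically dependent.
\end{lemma}

\begin{proof}
Put $d=16(r+1)$. Consider such a graph with $n\ge2$, and mark its side
$E(J)$. For $X\subseteq V(J)$, the \emph{cut} $\partial X$ is the set of
edges of $J$ with exactly one end in $X$. For a $d$-tuple $\bar y$ of
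vertices of $\Lambda(J,Y)$, let $C(\bar y)$ be the set of all $e\in E(J)$
that are adjacent to $y_i$ for an odd number of indices $i$. Membership in
$C(\bar y)$ is first-order definable, and entries of $\bar y$ that lie in
$E(J)$ contribute nothing. We make three observations.

\begin{itemize}
\item[(a)] \emph{Every $C(\bar y)$ is a cut.} The neighborhood of an edge $y$
of $Y$ is the cut of a component of $Y-y$, and a sum of cuts is a cut.

\item[(b)] \emph{If at most $d$ edges of $Y$ leave $X$, then
$\partial X=C(\bar y)$ for some $\bar y$.} Let $\bar y$ list these edges,
padded with elements of $E(J)$. A path of $Y$ uses an odd number of them if
and only if it has exactly one end in $X$.

\item[(c)] \emph{A cut with exactly two edges lies within one thread.} As
$K_{2n}$ is $3$-edge-connected, such a cut separates no two principal
vertices. So it has an even number of edges in each thread.
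\end{itemize}

A thread is \emph{good} if its internal vertices have degree at most $d$ in
$Y$. Since $Y$ has at most $2(r+1)n^2$ vertices, at most
$4(r+1)n^2/d=n^2/4$ threads are not good.

Partition $Y$ into $2n$ subtrees $X_v$, each containing exactly one principal
vertex $v$. Contracting them gives a tree on $2n$ vertices, at least $n$ of
which have degree at most $3$. By (b), there are therefore $n$ principal
vertices $v$ with tuples $\bar y_v$ such that $C(\bar y_v)=\partial X_v$. At
least $\binom n2-n^2/4$ pairs of them are joined by good threads. Given $p$,
for large $n$ the K\H ov\'ari--S\'os--Tur\'an theorem provides disjoint sets
$A,B$ of $p$ such vertices each, with all threads between $A$ and $B$ good.

Let $F\subseteq A\times B$ be arbitrary, and color red the edges of the
threads of the pairs in $F$. Let $\varphi(\bar x;\bar y)$ express that there
are distinct red $e_0,\dots,e_r$ such that
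\begin{itemize}
\item for each $i\in[r]$ there is $\bar z$ with $C(\bar z)=\{e_{i-1},e_i\}$;
\item each of $C(\bar x)$ and $C(\bar y)$ contains an odd number of the $e_i$.
\end{itemize}
By (a) and (c), the first condition forces $e_0,\dots,e_r$ to be all the
edges of one red thread. Conversely, the edges of a red thread, taken in
order, satisfy this condition, by (b) applied to its internal vertices. A
thread has an odd number of edges in $\partial X_v$ if and only if $v$ is one
of its ends. Hence, for $(u,v)\in A\times B$,
\[
\varphi(\bar y_u;\bar y_v)\text{ holds}\iff(u,v)\in F.
\]
The formula $\varphi$ depends only on $r$, while $p$ and $F$ are arbitrary.
So $\varphi$ shatters arbitrarily large sets.
\end{proof}

\begin{lemma}\label{lem:fund}
If $\Lambda(\Mm)$ is monadically dependent, then $\Quot(\Mm)$ is nowhere
dense.
\end{lemma}

\begin{proof}
Let $\mathscr F$ be the class of all $\Lambda(J,Y)$, where $J$ is a spanning
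subgraph of a quotient of some $\M\in\Mm$ and $Y$ is obtained from $T$ by
contracting the parts of that quotient. We first check that $\mathscr F$ is a
transduction of $\Lambda(\Mm)$.

Enumerate each hyperedge as $A=\{a_0,\dots,a_{|A|-1}\}$. Put
$N_i(A)=T[a_0,a_i]$ for $i<|A|$, and $N_i(A)=\emptyset$ otherwise. Then
$N_0(A)=\emptyset$, and the neighborhoods $N_1(A),\dots,N_{k-1}(A)$ define a
member of $\Lambda(\M)$. Take $k^2$ copies of it, indexed by the pairs
$(i,j)$ with $0\le i,j<k$. For each edge $e$ of $J$, choose $A,i,j$ such that
$a_i$ and $a_j$ lie in the two parts joined by $e$, and represent $e$ by the
copy $(i,j)$ of $A$. Distinct edges get distinct representatives. The edges
of $Y$ are the covers between different parts, and we mark them in one copy.
Such a cover is adjacent to $e$ in $\Lambda(J,Y)$ if and only if it belongs
to $T[a_i,a_j]=N_i(A)+N_j(A)$, which is a first-order condition. Thus
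$\mathscr F$ is monadically dependent.

Suppose that $\Quot(\Mm)$ is not nowhere dense. By Fact~\ref{fact:nd}, there
is $r$ such that for every $n$ the $r$-subdivision $J$ of $K_{2n}$ is a
subgraph of a quotient. By repeatedly merging a part not used by $J$ into a
used part joined to it by a cover, we make $J$ a spanning subgraph. This
contradicts Lemma~\ref{lem:parity}.
\end{proof}

\section{Monadic dependence of TOWS classes}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We establish the three cycles
\[
(6)\Rightarrow(5)\Rightarrow(1)\Rightarrow(2)\Rightarrow(6),\qquad
(6)\Rightarrow(3)\Rightarrow(2)\Rightarrow(6),\qquad
(6)\Leftrightarrow(4).
\]
By \eqref{eq:quot}, condition (6) says that $\Quot(\Mm)$ is nowhere dense.

\begin{trivlist}
\item[] $(6)\Rightarrow(3),(4),(5)$: By Lemma~\ref{lem:inc}, $\Quot(\Mm^*)$
is nowhere dense. By Theorem~\ref{thm:hard}, $\Mm^*$ is monadically
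dependent. Now apply Lemma~\ref{lem:hub}.

\item[] $(5)\Rightarrow(1)$: We have $\Mm\subseteq\Minor(\Mm)$.

\item[] $(1)\Rightarrow(2)$: A fixed formula defines the edges of $G$ in
$\M$.

\item[] $(3)\Rightarrow(2)$: Mark $M$ in $\TInc(\M)$. Two distinct elements
of $M$ are adjacent in $G$ if and only if they have a common neighbor in
$\TInc(\M)$, and the order on $M$ is unchanged.

\item[] $(2)\Rightarrow(6)$: This is Lemma~\ref{lem:star}.

\item[] $(4)\Rightarrow(6)$: This is Lemma~\ref{lem:fund}.\qedhere
\end{trivlist}
\end{proof}

\end{document}
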